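\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\wt}{wt}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\tqed}{\quad $\square$\medskip}

\begin{document}

\title{On Rationality and Finiteness for Exceptional Vertex Operator (Super) Algebras}
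\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the modular linear differential equation attached by Tuite and Van to an exceptional vertex operator algebra of lowest primary weight $l$. Their rationality and generation theorems assume that it has order exactly $l+1$. Without this assumption, we prove that the central charge is always rational, and that the equation vanishes identically precisely when $l=2p-1$ and $c=1-6(p-1)^2/p$ for an integer $p\ge2$. These values occur, and give counterexamples to conjectures of Tuite and Van. In every other case the equation is regular singular at the cusp, the module lowest weights are rational and at most $l+1$ in number, and the algebra is finitely generated. For unitary exceptional algebras we prove that the order is $l+1$ when $c>1$ and that the algebra is $C_2$--cofinite when $c\neq1$. Finally, we obtain rationality of the central charge and lowest weights, and finite generation, for every exceptional vertex operator superalgebra.
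\end{abstract}

\section{Introduction}
A Vertex Operator Algebra (VOA) with a large automorphism group has few invariant vectors of low weight, and this strongly constrains its structure. Matsuo \cite{Mat} made this precise with his VOAs of class $\mathcal S^n$, which include the Moonshine module, and H\"ohn \cite{Ho} with conformal designs. Extending \cite{T}, Tuite and Van \cite{TV} isolated a single condition. Let $\Pi_l$ be the space of primary vectors of least positive weight $l$. Then the VOA is \emph{Exceptional} if the quadratic Casimir vector of $\Pi_l$ of weight $2l+2$ lies in the Virasoro subalgebra.

It is shown in \cite{TV} that the characters of an Exceptional VOA satisfy a Modular Linear Differential Equation (MLDE) of order at most $l+1$. The main results there, Propositions~4.3 and~4.4, assume that the coefficient $g_0(c)$ of order $l+1$ is nonzero. They state that the characters converge, that the central charge $c$ and the module lowest weights are rational and, under a further hypothesis on indicial roots, that $\Pi_l$ generates. Both hypotheses were examined by computer for $l\le9$ and conjectured for all $l$. The case $l=1$ is studied further in \cite{MMS}. General results on modularity and on the rationality of $c$ are available for $C_2$--cofinite or quasi-lisse VOAs \cite{Z,DLM,Miy,AK,RR}, but neither property is part of the definition of an Exceptional VOA.

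In this paper we treat all $l$ with no assumption on $g_0(c)$. We show that the MLDE is either zero or has as leading coefficient a constant or a multiple of a single Eisenstein series. It is zero if and only if
\begin{equation}
l=2p-1,\qquad c=1-6\frac{(p-1)^2}{p},\qquad p=2,3,\ldots.
\label{eq:log}
\end{equation}
We deduce in Theorem~\ref{thm:main} that every Exceptional VOA has rational central charge. Outside \eqref{eq:log} it is also finitely generated, and its simple ordinary modules have at most $l+1$ lowest weights, all rational. The exclusion is sharp for the lowest weights. For each $p$ the singlet algebra is Exceptional, obeys \eqref{eq:log}, and has simple modules of every complex lowest weight. Together with the cyclic orbifolds of the triplet algebra, it disproves the conjectures in Remarks~4.5 and~4.8 of \cite{TV}.

We next consider unitary Exceptional VOAs. Theorem~\ref{thm:unitary} shows that all conclusions of \cite[Proposition~4.3]{TV} then hold unconditionally, and proves the conjecture $g_0(c)\neq0$ for every $l$ when $c>1$. It also gives a stronger conclusion: a unitary Exceptional VOA with $c\neq1$ is $C_2$--cofinite. For Exceptional Vertex Operator Superalgebras (VOSAs) there is no analogue of \eqref{eq:log}, and the rationality and finite generation statements always hold (Theorem~\ref{thm:super}).

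Our method is to compare the Casimir vectors with the square of a formal primary vector in a localized Heisenberg algebra. This was suggested by the construction of physical operators in string theory in \cite{DDF}. Three points that we do not settle are listed in Remark~\ref{rem:open}.

\section{Quadratic Casimirs and Zhu Theory}
\subsection{Quadratic Casimirs}
Let $V$ be a simple VOA with $V=\bigoplus_{n\ge0}V_n$, $V_0=\C\vac$ and $L(1)V_1=0$. Write $Y(u,z)=\sum u(n)z^{-n-1}$ and normalize the invariant form by $\langle\vac,\vac\rangle=1$. Let $V_\omega$ be the subVOA generated by $\omega$, and let $\cV$ be the universal Virasoro VOA of the same central charge $c$. Choose dual bases $\{u_i\}$, $\{\overline u_i\}$ of $\Pi_l$, put $p_l=\dim\Pi_l$, and define
\[
\lambda_n=\frac{(-1)^l}{p_l}\sum_i u_i(2l-n-1)\overline u_i\in V_n .
\]
These are the Casimir vectors of \cite{Mat,TV}, scaled so that $\lambda_0=\vac$. Put $c_{p,p'}=1-6(p-p')^2/pp'$. Following \cite{TV}, $V$ is \emph{Exceptional} if $\lambda_{2l+2}\in V_\omega$ and $c\neq c_{p,p'}$ for all coprime $p,p'\ge2$ with $(p-1)(p'-1)\le2l+2$. The second condition says that the form on $\cV_n$ is nondegenerate for $n\le2l+2$. We identify $\cV_n$ with $(V_\omega)_n$ in this range.

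By a \emph{chain} we mean a family $\delta=(\delta_n)$ of vectors of weight $n$, indexed by the integers $n\le 2l+2$, such that
\begin{equation}
L(m)\delta_n=\bigl(n-m+l(m-1)\bigr)\delta_{n-m},\qquad m\ge1.
\label{eq:chain}
\end{equation}
By the commutator formula, $u(2l-n-1)v$ is a chain whenever $u,v$ are primary of weight $l$. Hence for an Exceptional VOA $\lambda$ is a chain in $\cV$. By nondegeneracy, every chain in $\cV$ is a multiple of $\lambda$.

\subsection{The Differential Equation}
Zhu \cite{Z} gives an isomorphism $R=\exp\left(\sum_{k>0}r_kL(k)\right)$ from any VOA to its square bracket version. Let $v_m$ be the part of $Y(Rv,1)$ that lowers weights by $m$. Thus $u_m=u(m+l-1)$ for $u$ primary of weight $l$, $\omega_m=L(m)-\frac c{24}\delta_{m,0}$, and
\begin{equation}
[u_m,v_n]=\sum_{r\ge0}\frac{m^r}{r!}\,(u(r)v)_{m+n},\qquad (L(-1)v)_m=-mv_m .
\label{eq:modes}
\end{equation}
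For an ordinary module $N$ with weights in $h+\Z_{\ge0}$, not necessarily simple, let $Z_N(v)=\Tr_N v_0\,q^{L(0)-c/24}$ and $Z_N=Z_N(\vac)$. Let $E_n=0$ for odd $n$, and for even $n$ let
\[
E_n(q)=-\frac{\mathrm B_n}{n!}+\frac2{(n-1)!}\sum_{k\ge1}\frac{k^{n-1}q^k}{1-q^k},
\]
with $\mathrm B_n$ the Bernoulli number. Two cases of Zhu's recursion \cite{Z}, \cite[Section~3.2]{TV} are
\begin{align}
Z_N(u(-1)v)&=\Tr_Nu_0v_0\,q^{L(0)-c/24}+\sum_{r\ge1}E_{2r}\,Z_N(u(2r-1)v),\label{eq:zhu0}\\
Z_N(u(-3)v)&=\sum_{r\ge1}\binom{2r+1}2E_{2r+2}\,Z_N(u(2r-1)v).\label{eq:zhu2}
\end{align}
Accordingly, for a chain $\delta$ we put
\begin{gather*}
\mathsf I(\delta,q)=\delta_{2l+2}-\sum_{r\ge1}\binom{2r+1}2E_{2r+2}(q)\,\delta_{2l-2r},\\
\mathsf J(\delta)=\delta_{2l}-\sum_{r\ge1}E_{2r}(0)\,\delta_{2l-2r},\qquad
\mathsf C_m(\delta)=\sum_{r\ge0}\frac{m^r}{r!}\,\delta_{2l-1-r}.
\end{gather*}

Let $D$ be the Serre derivative. For $v\in\cV_{2k}$, Zhu's recursion gives $Z_N(v)=\cD(v)Z_N$ for every $\cV$--module $N$ as above. Here $\cD(v)=\sum_{m\le k}f_{k-m}D^m$, each $f_j$ is a modular form of weight $2j$, and $f_0$ is the coefficient of $L(-2)^k\vac$ in $v$ \cite[Proposition~4.1]{TV}. So for Exceptional $V$, \eqref{eq:zhu2} becomes the MLDE of \cite{TV}:
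\begin{equation}
\cL Z_N=0,\qquad
\cL=\cD(\lambda_{2l+2})-\sum_{r=1}^{l}\binom{2r+1}2E_{2r+2}\,\cD(\lambda_{2l-2r}).
\label{eq:MLDE}
\end{equation}
The operator $\cL$ depends only on $(c,l)$. Its $D^{l+1}$ coefficient $g_0=g_0(c)$ is the coefficient of $L(-2)^{l+1}\vac$ in $\lambda_{2l+2}$. Since $\lambda_2=\frac{2l}c\omega$, any subalgebra containing $\Pi_l$ contains $\omega$, and \eqref{eq:MLDE} holds for its modules as well.

The zero modes of $\mathsf I(\lambda,0)$, $\mathsf J(\lambda)$ and $\mathsf C_m(\lambda)$ act on a primary vector of weight $h$ by polynomials $I(h)$, $J(h)$ and $C_m(h)$. Taking leading terms in $Z_N(v)=\cD(v)Z_N$ for a Verma module shows that $\deg J\le l$ and that $I$ is the indicial polynomial:
\[
\cL q^{h-c/24}=q^{h-c/24}\bigl(I(h)+O(q)\bigr).
\]

\begin{lemma}\label{lem:sum}
Let $V$ be Exceptional and put $K_m=(-1)^lp_l^{-1}\sum_i(u_i)_{-m}(\overline u_i)_m$. On a primary vector of weight $h$,
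\[
\sum_{m\ge1}m^2K_m=I(h),\qquad K_0+2\sum_{m\ge1}K_m=J(h),\qquad K_{-m}-K_m=C_m(h).
\]
\end{lemma}
\pf The tensor $\sum u_i\otimes\overline u_i$ is symmetric, so \eqref{eq:modes} gives $K_{-m}-K_m=\mathsf C_m(\lambda)_0$. This is odd in $m$, so only odd $r$ contribute. By associativity, $\sum_n(\lambda_n)_0z^{n-2l}$ is, in each matrix element, the Laurent expansion at $z=0$ of
\[
\sum_{m\in\Z}K_{-m}e^{-mz}=K_0+2\sum_{m\ge1}K_m\cosh mz+\sum_{m\ge1}\mathsf C_m(\lambda)_0\,e^{-mz}.
\]
Now compare coefficients of $z^0$ and $z^2$, using
\[
\sum_{m\ge1}\frac{m^{2r-1}e^{-mz}}{(2r-1)!}=z^{-2r}+E_{2r}(0)+\binom{2r+1}2E_{2r+2}(0)z^2+\cdots.\quad\square
\]

\subsection{Verma Modules}\label{sect:verma}
Identify the Verma module $M(c,h)$ with the enveloping algebra of the $L(-k)$, $k>0$. Define a functional $\xi$ on it by $\xi(1)=1$ and $\xi(L(-k)y)=(lk+n)\xi(y)$ for $y$ of level $n$. If the Gram matrix $G_m(h)$ of level $m$ is invertible, then $\xi$ is represented at that level by a vector $\psi_m$. Equivalently, $\psi_0=1$, $\psi_m=0$ for $m<0$ and
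\begin{equation}
L(k)\psi_m=\bigl((l-1)k+m\bigr)\psi_{m-k},\qquad k\ge1.
\label{eq:psi}
\end{equation}
The conformal block coefficient
\[
B_m(h)=\langle\psi_m,\psi_m\rangle=\xi^{T}G_m(h)^{-1}\xi
\]
is a rational function of $h$.

Write $c=13-6t-6/t$ and $h_{r,r'}=\left((rt-r')^2-(t-1)^2\right)/4t$. We use the following results of Kac and Feigin--Fuchs \cite{FF,IK}. The matrix $G_n(h)$ is singular exactly when $h=h_{r,r'}$ for positive integers with $rr'\le n$. The singular vectors of a given level span at most one dimension. Finally, $M(c,h_{1,n})$ has a singular vector $S_n=L(-1)^n+\cdots$ of level $n$, and
\begin{equation}
\xi(S_n)=\prod_{\alpha=0}^{n-1}\left(l-h_{1,2\alpha+1}\right),\qquad h_{1,2\alpha+1}=\frac{\alpha(\alpha+1)}t-\alpha .
\label{eq:FF}
\end{equation}

\section{A Localized Heisenberg Algebra}
\subsection{Free Fields}
Let $\cH=\C[x_1,x_2,\ldots]$ be the rank one Heisenberg VOA, with generator $a=x_1$ and modes $a(-j)=x_j$, $a(j)=j\partial_j$ for $j\ge1$. Choose $\rho$ with $c=1-12\rho^2$ and take $\omega=\half x_1^2+\rho x_2$. The resulting map $\cV\to\cH$ is injective in those weights where the form on $\cV$ is nondegenerate, so we may view $\lambda$ as a chain in $\cH$. For $m\ge1$,
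\begin{equation}
L(m)=\sum_{j\ge1}(j+m)x_j\partial_{j+m}+\half\sum_{i+j=m}ij\,\partial_i\partial_j-\rho m(m+1)\partial_m .
\label{eq:Lm}
\end{equation}

Let $\mathcal F_\mu$ be the Fock module with $a(0)=\mu+\rho$. It has lowest weight $h=\half(\mu^2-\rho^2)$ and character $q^{\mu^2/2}/\eta$, where $\eta$ is the Dedekind function. Since $Ra=a-\rho\vac$, we have $a_0=\mu$ on $\mathcal F_\mu$. For $f\in\cH$ define $\EE(f)$ by
\[
Z_{\mathcal F_\mu}(f)=\EE(f)\,q^{\mu^2/2}/\eta .
\]
Its value $\EE_0(f)$ at $q=0$ is the eigenvalue of $f_0$ on the lowest weight vector. For a monomial $f$, Zhu's recursion expresses $\EE(f)$ as a sum over partial pairings of the factors (cf.\ \cite{MT}). A pair $x_i,x_j$ contributes a constant multiple of $E_{i+j}$, an unpaired $x_1$ contributes $\mu$, and any other unpaired factor contributes $0$.

We now invert $x_1$. For $n\in\Z$ let $\hH_n$ be the space of formal series
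\[
f=\sum_{k\ge0}x_1^{n-k}f^{(k)}(x_2,x_3,\ldots),
\]
where $f^{(k)}$ is a polynomial of weight $k$. We write $\deg f\le n$ for the degree of $f$ in $x_1$.

\begin{lemma}\label{lem:ext}
The products $f(n)g$, the map $\EE$ and the modes $f_m$ extend to $\hH=\bigoplus_n\hH_n$. The extended $\EE$ takes values in $\C[[q]]((\mu^{-1}))$, the modes act on the Fock module over $\C((\mu^{-1}))$, and
\[
\deg f(n)g\le\deg f+\deg g,\qquad \deg_\mu\EE(f)\le\deg f .
\]
The following remain valid:
\begin{enumerate}[(i)]
\item \eqref{eq:Lm}, the translation property, and the commutator formula for $[L(m),f(n)]$;
\item \eqref{eq:modes}, \eqref{eq:zhu2} for $\EE$, and the $q=0$ term of \eqref{eq:zhu0} for $\EE$;
\item $f(n)g=(-1)^{n+1}g(n)f$ at $x_2=x_3=\cdots=0$.
\end{enumerate}
\end{lemma}
\pf Let $f,g$ be monomials in $x_2,x_3,\ldots$ and let $i,j\ge0$. By Wick's theorem,
\[
(x_1^if)(n)(x_1^jg)=\sum_{k\ge0}x_1^{i+j-k}P_k(i,j;x_2,x_3,\ldots)
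\]
with each $P_k$ a polynomial. Indeed, $k$ counts the factors $x_1$ that have been contracted or translated, and the number of ways to choose them is polynomial in $i,j$. Likewise $\EE(x_1^if)$ and each matrix entry of $(x_1^if)_m$ have the form $\sum_{k\ge0}\mu^{i-k}P_k(i)$ with $P_k$ polynomial in $i$. Here $k$ counts the factors $x_1$ not replaced by $a_0=\mu$. We take these formulas as definitions for all $i,j\in\Z$. The degree bounds are then clear, and they let us extend to infinite series.

All the listed identities hold in $\cH$, the last by skew-symmetry. Apply one of them to $x_1^if$ and $x_1^jg$, and take the coefficient of $x_1^{i+j-k}$ or $\mu^{i+j-k}$. The number of terms that contribute is bounded independently of $i,j$, since
\[
\deg\,(x_1^if)(r)(x_1^jg)\le i+j+\wt f+\wt g-r-1 .
\]
We obtain a polynomial identity in $i,j$. It holds for $i,j\ge0$ and hence for all integers. The degree bounds extend it to series.\tqed

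\subsection{Chains and the Formal Primary Vector}
The only term of \eqref{eq:Lm} that raises the degree is $(m+1)x_1\partial_{m+1}$. If $0\neq f\in\hH_n$ and $\deg f<n$, then the leading coefficient of $f$ is a nonconstant polynomial in $x_2,x_3,\ldots$. Therefore
\begin{equation}
\deg L(m)f=\deg f+1\quad\mbox{for some }m\ge1 .
\label{eq:raise}
\end{equation}
Applying this to a term of largest degree in a chain, and using \eqref{eq:chain}, we obtain

\begin{lemma}\label{lem:chain}
Let $\delta$ be a nonzero chain in $\hH$ and let $d=\max_n\deg\delta_n$. Then $\delta_d=\epsilon x_1^d+\cdots$ with $\epsilon\neq0$, and $\deg\delta_n<d$ for all $n\neq d$.
\end{lemma}

\begin{lemma}\label{lem:phi}
The primary vectors in $\hH_l$ are the multiples of a single vector $\phi=x_1^l+\cdots$.
\end{lemma}
\pf Uniqueness follows from \eqref{eq:raise}. For existence, suppose $\phi^{(k)}\in\hH_l$ obeys $\deg L(m)\phi^{(k)}\le l-k$ for all $m\ge1$, as $\phi^{(0)}=x_1^l$ does. Let $e_m$ be the coefficient of $x_1^{l-k}$ in $L(m)\phi^{(k)}$. It has weight $k-m$. The degree $l-k+1$ part of $[L(m),L(n)]\phi^{(k)}=(m-n)L(m+n)\phi^{(k)}$ reads
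\[
(m+1)\partial_{m+1}e_n=(n+1)\partial_{n+1}e_m .
\]
By Euler's identity, $f=\frac1{k+1}\sum_mx_{m+1}e_m$ then obeys $(m+1)\partial_{m+1}f=e_m$. So $\phi^{(k+1)}=\phi^{(k)}-x_1^{l-k-1}f$ continues the induction, and $\phi=\lim\phi^{(k)}$ is primary.\tqed

\begin{proposition}\label{prop:kappa}
The vectors $\kappa_n=\phi(2l-n-1)\phi$ form a chain with $\kappa_{2l}=x_1^{2l}+\cdots$, and $\deg\kappa_n<n$ for odd $n$. Let $w=\EE_0(\phi)=\mu^l+\cdots$ and $h=\half(\mu^2-\rho^2)$. Then for $m\ge1$,
\[
\EE(\mathsf I(\kappa,q))=0,\qquad \EE_0(\mathsf J(\kappa))=w^2,\qquad \EE_0(\mathsf C_m(\kappa))=w^2B_m(h).
\]
In particular $B_m(h)\to0$ as $h\to\infty$.
\end{proposition}
\pf The first sentence follows from Lemma~\ref{lem:ext}(i) and (iii). The first two identities are \eqref{eq:zhu2} and \eqref{eq:zhu0}. Here $\EE$ is applied termwise, and the sums converge because $\deg\kappa_n\le n$.

Since $h$ is transcendental over $\C$, the Fock module over $\C((\mu^{-1}))$ is the irreducible Verma module $M(c,h)$. By \eqref{eq:modes}, $[L(k),\phi_m]=((l-1)k-m)\phi_{k+m}$ for all $k\in\Z$. Hence $\phi_{-m}\psi_0=w\psi_m$, and $\phi_my=w\,\xi(y)\psi_0$ for $y$ of level $m$. So $[\phi_m,\phi_{-m}]\psi_0=w^2B_m\psi_0$, which is the third identity. Its left side has degree at most $2l-1$ in $\mu$, which gives the last claim.\tqed

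\section{Exceptional VOAs}
Throughout this section $V$ is an Exceptional VOA of lowest primary weight $l$.

\subsection{The Leading Coefficient of the MLDE}
Let $b$ be the coefficient of $x_1^{2l}$ in $\lambda_{2l}$, and consider the chain $\delta=\lambda-b\kappa$.

\begin{proposition}\label{prop:lead}
$\cL=0$ if and only if $\delta=0$. If $\cL\neq0$ has order $s$, then one of the following holds.
\begin{enumerate}[(i)]
\item $s=l+1$ and $g_0\neq0$.
\item $s\le l-1$ and the leading coefficient of $\cL$ is a nonzero multiple of $E_{2l+2-2s}$. Moreover, there is a constant $\epsilon'\neq0$ such that for every $m\ge1$
\begin{equation}
\lim_{h\to\infty}h^{-s}\bigl(C_m(h)-J(h)B_m(h)\bigr)=\epsilon'\,m^{2l-1-2s}.
\label{eq:asym}
\end{equation}
\end{enumerate}
In both cases $q=0$ is a regular singular point and $\deg I=s$.
\end{proposition}
\pf Put $\Lambda=\EE(\mathsf I(\lambda,q))$, so that $\cL(q^{\mu^2/2}/\eta)=\Lambda\,q^{\mu^2/2}/\eta$. Then $\Lambda$ is a polynomial in $\mu$. If $\cL$ has leading term $g(q)D^s$, then $\Lambda$ has leading term $g(q)(\mu^2/2)^s$. By Proposition~\ref{prop:kappa}, $\Lambda=\EE(\mathsf I(\delta,q))$. So $\delta=0$ implies $\cL=0$.

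Suppose $\delta\neq0$ and take $d,\epsilon$ as in Lemma~\ref{lem:chain}. The choice of $b$ gives $d\neq2l$. For odd $n$, neither $\kappa_n$ nor $\lambda_n$ contains $x_1^n$. For $\lambda_n$ this holds because setting $x_2=x_3=\cdots=0$ maps $\cV$ into $\C[x_1^2]$. Hence $d$ is even. By Lemma~\ref{lem:chain} only $\delta_d$ contributes to the leading term of $\Lambda$, which is therefore
\[
\epsilon\mu^{d}\quad\mbox{if }d=2l+2,\qquad
-\epsilon\binom{2l+1-d}2E_{2l+2-d}\,\mu^d\quad\mbox{if }d\le2l-2 .
\]
Thus $\cL\neq0$, $d=2s$, and the leading coefficient is as stated. It is nonzero at $q=0$, which gives the last sentence of the proposition.

Finally, Proposition~\ref{prop:kappa} gives
\[
C_m-JB_m=\EE_0(\mathsf C_m(\delta))-\EE_0(\mathsf J(\delta))B_m .
\]
For $d\le2l-2$ the first term on the right begins with $\epsilon\mu^dm^{2l-1-d}/(2l-1-d)!$, and the second has degree less than $d$. The left side is a rational function of $h$, so \eqref{eq:asym} follows.\tqed

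\subsection{Exceptional VOAs with Vanishing MLDE}
For $p\ge2$ let $\cW(p)$ be the triplet algebra of Kausch \cite{K}, a subalgebra of the lattice VOA of $\sqrt{2p}\,\Z$. Let $\cW(1)$ be the lattice VOA of $\sqrt2\,\Z$. Then $\cW(p)$ is simple of central charge $c_{p,1}$. The Lie algebra $\mathfrak{sl}_2$ acts on it by derivations that annihilate $\omega$, and
\begin{equation}
\cW(p)=\bigoplus_{j\ge0}W_{2j+1}\otimes L(c_{p,1},h_j),\qquad h_j=j^2p+jp-j ,
\label{eq:triplet}
\end{equation}
where $W_n$ is the simple $\mathfrak{sl}_2$--module of dimension $n$ \cite{AdM,ALM,DG}. The zero weight space for $\mathfrak{sl}_2$ is the singlet algebra $\cM(p)=\cW(p)\cap\cH$. Here $\rho=(p-1)/\sqrt{2p}$; the sign of $\rho$ can be changed by $a\mapsto-a$.

\begin{proposition}\label{prop:zero}
$\cL=0$ if and only if $(c,l)$ is given by \eqref{eq:log}.
\end{proposition}
\pf Assume \eqref{eq:log}. By Lemma~\ref{lem:phi}, $\phi$ is the primary vector of $\cM(p)$ of weight $h_1=l$. Since $\phi\otimes\phi\in S^2W_3=W_1\oplus W_5$, we have $\kappa_n\in\cV$ for $n<h_2=6p-2$. This includes all $n\le2l+2=4p$. So $\kappa$ is a nonzero multiple of $\lambda$, and $\cL=0$.

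Conversely, let $\cL=0$. Then $\lambda=b\kappa$, and $b\neq0$ since $\lambda_0=\vac$. Proposition~\ref{prop:kappa} gives $J=bw^2\neq0$ and $C_m=JB_m$. Hence the poles of all the $B_m$ lie in one finite set, the zeros of $J$.

We claim that for infinitely many $n$ we have $h_{1,n}\neq h_{r,r'}$ whenever $rr'<n$. Equality means $(r\mp1)t=r'\mp n$, which is impossible for $t\notin\Q$. If $t=\pm p/p'$ in lowest terms, take $n=pk$. Equality then forces $r'=pk'$ with $1\le k'<k$, and $r\mp1=p'|k'\mp k|$. For either sign $r\ge k-k'+1$. So $rr'\ge pk'(k-k'+1)\ge n$, which proves the claim.

For such $n$ the form on $M(c,h_{1,n})$ is nondegenerate below level $n$, so the kernel of $G_n(h_{1,n})$ is spanned by $S_n$. The adjugate of this matrix is thus a nonzero multiple of $S_nS_n^T$. It follows that $B_n$ has a pole at $h_{1,n}$ unless $\xi(S_n)=0$. Since $|h_{1,n}|\to\infty$, some $\xi(S_n)$ vanishes. By \eqref{eq:FF}, and the same argument with $1/t$ in place of $t$, there are integers $\alpha,\beta\ge1$ with
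\[
l+\alpha=\alpha(\alpha+1)/t,\qquad l+\beta=\beta(\beta+1)t .
\]
Multiplying gives $(l-\alpha\beta)(l+\alpha\beta+\alpha+\beta)=0$. So $l=\alpha\beta$ and $t=(\alpha+1)/(\beta+1)$. Write $t=p/p'$ in lowest terms, where by symmetry we may assume $p\ge p'$. Then $c=c_{p,p'}$ and $(p-1)(p'-1)\le l$. As $V$ is Exceptional, $p'=1$. Hence $l=h_j$ with $j=\beta\ge1$.

By Lemma~\ref{lem:phi}, $\phi$ is now a zero weight vector in the copy of $W_{2j+1}$ formed by the primary vectors of weight $l$ in $\cW(p)$. The tensor $\phi\otimes\phi$ has a nonzero component in $W_5$. To see this, let $J_3\in\mathfrak{sl}_2$ be the Cartan element with eigenvalues $-j,\ldots,j$. The operator $3J_3^2-j(j+1)$ lies in $W_5\subset\mathrm{End}\,W_{2j+1}$ and has a nonzero eigenvalue on $\phi$.

For a simple VOA the map $u\otimes v\mapsto Y(u,z)v$ is injective \cite[Lemma~3.1]{DM}, and here it commutes with $\mathfrak{sl}_2$. So $Y(\phi,z)\phi$ has a nonzero projection to $W_5\otimes L(c,h_2)$. The relation \eqref{eq:chain} holds for $\kappa_n$ for all $n$, so the first nonzero coefficient of this projection is primary. It therefore has weight $h_2$, and $\kappa_{h_2}\notin\cV$. Since $\lambda=b\kappa$, we must have $6p-2=h_2>2h_j+2$. This forces $j=1$ and $p\ge2$.\tqed

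These values of $(c,l)$ all occur. For $m\ge2$ let $\cW(p)^{A_m}$ be the fixed point subalgebra of the cyclic group of order $m$ in the torus of $\mathrm{PSL}(2,\C)$ \cite{ALM}.

\begin{proposition}\label{prop:examples}
For $p,m\ge2$, the VOAs $\cM(p)$ and $\cW(p)^{A_m}$ are Exceptional, obey \eqref{eq:log} and have $p_l=1$. The first has simple ordinary modules of every lowest weight $h\in\C$. The second is not generated by $\Pi_l$.
\end{proposition}
\pf Each is the degree zero part of the simple VOA $\cW(p)$ for a grading by an abelian group, and so is simple. By \eqref{eq:triplet}, each has $V_1=0$, $l=2p-1$ and $\Pi_l=\C\phi$. We saw above that $\kappa_{2l+2}\in\cV$, and the form on $\cV$ is nondegenerate for $c=c_{p,1}$. So both are Exceptional. The lowest weight vector of $\mathcal F_\mu$ generates an $\cM(p)$--module with a simple quotient of lowest weight $\half(\mu^2-\rho^2)$, for any $\mu\in\C$. Finally, $\phi\in\cH$ whereas $\cW(p)^{A_m}\not\subset\cH$.\tqed

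\begin{remark}
These examples contradict the conjectures in \cite[Remark~4.5]{TV}, and the conjectured list of Exceptional VOAs with $p_l=1$ in \cite[Remark~4.8]{TV}. The first has $l=3$ and $c=-2$. The coefficients of $\cL$ are rational in $c$, and for $l=3$ they have the common factor $c+2$. This factor is absent from the equation printed in \cite[Section~6]{TV}.
\end{remark}

\subsection{Rationality and Finite Generation}
The use of automorphisms of $\C$ in the next lemma is due to Anderson and Moore \cite{AM}. We finish the argument differently, because our equations may have singular points in the upper half plane. Put $q=e^{2\pi i\tau}$.

\begin{lemma}\label{lem:AM}
Let $\mathcal P=\sum_{m\le s}g^{(m)}D^m$, where $g^{(m)}$ is a holomorphic modular form for $\Gamma(2)$ of weight $2k-2m$, and $g^{(s)}$ is nonzero at $q=0$. If $f=q^x\sum_{n\ge0}a_nq^{n/2}$ is a nonzero formal solution with all $a_n\in\Q$, then $x\in\Q$.
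\end{lemma}
\pf Otherwise some automorphism of $\C$ sends $x$ to $x+y$ with $y\neq0$. Modular forms for $\Gamma(2)$ have bases with rational Fourier coefficients. So $\widetilde f=q^yf$ solves a conjugate equation $\widetilde{\mathcal P}\widetilde f=0$ of the same kind. Both equations are regular singular at $q=0$. Hence $f$ and $\widetilde f$ converge on a half plane $H=\{\mathrm{Im}\,\tau>T\}$ on which neither leading coefficient vanishes.

The zeros of the leading coefficients form a discrete $\Gamma(2)$--invariant set. Let $\gamma\tau=\tau/(2\tau+1)$. Continue $f$ and $\widetilde f$ to the disc $\gamma H$ along one path that avoids this set, and compose with $\gamma$. We obtain nonzero solutions on $H$ whose ratio is $\exp(2\pi iy\,\gamma\tau)$.

The field generated by all solutions on $H$ of the two equations has finite transcendence degree over $\C$. It is stable under $\tau\mapsto\tau+2$, so it contains $\exp(2\pi iy\,\gamma(\tau+2n))$ for every $n\in\Z$. The $n$th of these functions has an essential singularity at $-2n-\half$, where all the others are holomorphic. They are therefore algebraically independent, a contradiction.\tqed

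\begin{theorem}\label{thm:main}
Let $V$ be an Exceptional VOA of lowest primary weight $l\ge1$. Then $c$ is rational. The MLDE \eqref{eq:MLDE} vanishes identically if and only if \eqref{eq:log} holds. In every other case it has some order $s\le l+1$, it is regular singular at $q=0$, and the following hold.
\begin{enumerate}[(i)]
\item The lowest weights of the simple ordinary $V$--modules are rational and take at most $s$ values.
\item $V$ is finitely generated. It is generated by $\Pi_l$ and the at most $s-1$ spaces $V_n$ with $n>l$ and $I(n)=0$.
\item For every simple ordinary module $N$, $Z_N$ converges for $0<|q|<e^{-2\pi}$.
\item If $l-s$ is odd, or if $V$ is strongly finitely generated, then $Z_N$ converges for $0<|q|<1$ and its $\SL(2,\Z)$ transforms solve the MLDE.
\end{enumerate}
\end{theorem}
The case $s=l+1$ of (i) and (iv), with the rationality of $c$, is \cite[Proposition~4.3]{TV}.
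\medskip

\pf The claims about the MLDE are Propositions~\ref{prop:lead} and~\ref{prop:zero}. In case \eqref{eq:log}, $c$ is visibly rational. Otherwise Lemma~\ref{lem:AM} gives $h-c/24\in\Q$ for each lowest weight $h$. Taking $N=V$ gives $c\in\Q$, and so $h\in\Q$. Each $h$ is a root of $I$, which has degree $s$. This proves (i), and shows that $I(0)=0$.

For (ii) we adapt the argument of \cite[Proposition~4.4]{TV}. Let $U$ be the subVOA generated by the stated spaces. It contains $V_n$ for $n\le l$. If $U\neq V$, then the $U$--module $V/U$ has a lowest weight $n>l$, and its character obeys \eqref{eq:MLDE}. Hence $I(n)=0$ and $V_n\subset U$, a contradiction.

Since $q=0$ is regular singular, the power series $q^{c/24-h}Z_N$ has a radius of convergence $r_0>0$. Suppose $r_0<1$. The coefficients are nonnegative, so $q=r_0$ is a singular point by Pringsheim's theorem. The leading coefficient of $\cL$ must then vanish there. Thus $s\le l-1$ and $E_n(r_0)=0$ for $n=2l+2-2s\ge4$. Now $E_n$ is strictly increasing on $[0,1)$. If $4\mid n$ then $E_n(0)>0$. Otherwise $E_n(e^{-2\pi})=0$ by modularity. So $l-s$ is even and $r_0=e^{-2\pi}$.

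If $V$ is strongly generated by $k$ homogeneous vectors, then $N$ is spanned by ordered monomials in their weight raising modes applied to its lowest weight space \cite{KL}. So $q^{c/24-h}Z_N$ is dominated by a multiple of $\prod_{n\ge1}(1-q^n)^{-k}$, and $r_0\ge1$. The last claim in (iv) follows from the modularity of $\cL$.\tqed

\section{Unitary Exceptional VOAs}
Now let $V$ be Exceptional and unitary \cite{DL}. Then $c>0$, so \eqref{eq:log} fails and $\cL\neq0$. As a Virasoro module, $V$ is an orthogonal sum of simple modules $L(c,h')$ with $h'\in\Z_{\ge0}$. We may choose $u_i=\overline u_i$ orthonormal, with $(u_i)_m^\dagger=(-1)^l(u_i)_{-m}$. For a primary unit vector $v$ of weight $h$ put
\[
y_m=p_l^{-1/2}\bigl((u_i)_{-m}v\bigr)_i\in V^{\oplus p_l},\qquad m\in\Z .
\]
These vectors obey the recursion \eqref{eq:psi}, and Lemma~\ref{lem:sum} becomes
\begin{gather}
\sum_{m\ge1}m^2\|y_{-m}\|^2=I(h),\qquad \|y_0\|^2+2\sum_{m\ge1}\|y_{-m}\|^2=J(h),\label{eq:IJ}\\
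\|y_m\|^2-\|y_{-m}\|^2=C_m(h).\label{eq:C}
\end{gather}
We first need a lower bound for $\Omega=\sum_{k\ge1}L(-k)L(k)$ on descendants. We use the oscillator realization of the Virasoro algebra (e.g.\ \cite{KR}).

\begin{lemma}\label{lem:gap}
Let $\Gamma(h',n)$ be the least eigenvalue of $\Omega$ on level $n\ge1$ of $L(c,h')$, where $c\ge1$ and $h'\ge1$. For fixed $n$, $\Gamma(h',n)\to\infty$ as $h'\to\infty$. If $c>1$, then $\Gamma(h',n)\to\infty$ as $h'+n\to\infty$.
\end{lemma}
\pf Put $\nu=-\rho^2=(c-1)/12$ and $\mu^2=2h'-\nu$. If $c>1$, or if $h'$ is large compared with $n$, then $G_n(h')$ is invertible, and we may compute the eigenvalues on level $n$ of $\mathcal F_\mu$. There, for $k\neq0$,
\[
L(k)=T(k)+(\mu-\rho k)a(k),\qquad T(k)=\half\sum_{j\neq0,k}a(j)a(k-j).
\]
The coefficient of $\rho$ in $\Omega$ is
\[
\sum_{k\ge1}k\bigl(a(-k)T(k)-T(-k)a(k)\bigr)=-\half\sum_{\substack{i+j+k=0\\ ijk\neq0}}k:\!a(i)a(j)a(k)\!:\ ,
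\]
which vanishes by symmetry. Hence
\[
\Omega=\sum_{k\ge1}\bigl(T(-k)+\mu a(-k)\bigr)\bigl(T(k)+\mu a(k)\bigr)+\nu\sum_{k\ge1}k^2a(-k)a(k).
\]
Since $\sum_{k\ge1}a(-k)a(k)=n$, we have $\Omega/\mu^2\to n$ as $\mu\to\infty$. This is the first claim.

Now use the inner product on $\mathcal F_\mu$ with $a(k)^\dagger=a(-k)$ for $k\neq0$. If $\mu$ is real, then $\Omega\ge\nu n$. If $\mu$ is imaginary, then the term linear in $\mu$ is skew-Hermitian, and the Hermitian part of $\Omega$ is at least $(\mu^2+\nu)n=2h'n$. So $\Gamma(h',n)\ge\min(\nu,2)\,n$. Together with the first claim, this gives the second.\tqed

\begin{proposition}\label{prop:bounded}
Suppose $c\ge1$ and $g_0=0$. Then the primary vectors $v$ such that $(u_i)_mv=0$ for all $i$ and all $m>l$ have bounded weight. If $c>1$, then all primary vectors have bounded weight.
\end{proposition}
\pf We are in case (ii) of Proposition~\ref{prop:lead}. Let $A$ be the absolute value of the leading coefficient of $I$, which has degree $s\le l-1$. Suppose that $v$ runs through primary unit vectors of the kind in question, with weight $h\to\infty$. All estimates below are for fixed $m$.

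Project $(y_m)$ to the isotypic component of $V^{\oplus p_l}$ of type $L(c,h')$. The projection obeys \eqref{eq:psi}, so it is determined by its primary term, which occurs at $m=h'-h$. For $h'=0$ and $h>l$ this term vanishes, because $(u_i)_{-h}\vac\in L(-1)V$ is orthogonal to $v$. If $(u_i)_mv=0$ for $m>l$, it also vanishes for all $h'<h-l$.

For $m\ge0$ write $y_m=y_m^0+y_m^1+y_m^2$, an orthogonal sum. Here $y_m^0$ is the projection for $h'=h$, $y_m^1$ is primary (with $y_0^1=0$), and $y_m^2$ is a sum of descendants with $h'\neq h$. By Section~\ref{sect:verma},
\[
\|y_m^0\|^2=B_m(h)\|y_0^0\|^2 .
\]

Let $m\ge1$ and let $y$ be the primary part of $(u_i)_{-m}v$. Applying \eqref{eq:IJ} to $y$ gives
\[
\|y\|^2=|((u_i)_my,v)|\le\|(u_i)_my\|\le m^{-1}\sqrt{p_l|I(h+m)|}\;\|y\|.
\]
Therefore
\begin{equation}
\|y_m^1\|^2\le p_l|I(h+m)|/m^2 .
\label{eq:prim}
\end{equation}

We next show by induction on $m\ge0$ that $\|y_m^2\|^2=o(h^s)$. By \eqref{eq:psi},
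\begin{align*}
(y_m^2,\Omega y_m^2)={}&\sum_{k=1}^m((l-1)k+m)^2\,\|y^1_{m-k}+y^2_{m-k}\|^2\\
&+\sum_{j\ge1}((l-1)j+lm)^2\,\|y_{-j}\|^2 .
\end{align*}
The first sum is $O(h^s)$ by induction and \eqref{eq:prim}. The second is at most $l^2(m+1)^2I(h)$ by \eqref{eq:IJ}. The components of $y_m^2$ have $h'\ge1$ and level $n\ge1$, with $h'+n=h+m$. Moreover either $c>1$ or $n\le m+l$. In both cases Lemma~\ref{lem:gap} shows that the least eigenvalue of $\Omega$ on these spaces tends to infinity. This completes the induction.

It now follows from \eqref{eq:IJ} that $\|y_0^0\|^2=J(h)+O(h^s)$. Since $B_m(h)\to0$ for $m\ge1$, \eqref{eq:C} gives
\[
C_m(h)-J(h)B_m(h)=\|y_m^1\|^2-\|y_{-m}\|^2+o(h^s).
\]
Divide by $h^s$ and use \eqref{eq:asym}, \eqref{eq:IJ} and \eqref{eq:prim}. We find
\[
|\epsilon'|\,m^{2l-1-2s}\le(p_l+1)A/m^2\qquad\mbox{for all }m\ge1 .
\]
This is false for large $m$, since $\epsilon'\neq0$ and $2l-1-2s\ge1$.\tqed

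Recall that $C_2(V)$ is spanned by the vectors $u(-2)v$. The quotient $V/C_2(V)$ is a commutative algebra under $u(-1)v$, and $V$ is \emph{$C_2$--cofinite} if it is finite dimensional \cite{Z}.

\begin{theorem}\label{thm:unitary}
Let $V$ be a unitary Exceptional VOA of lowest primary weight $l\ge1$.
\begin{enumerate}[(i)]
\item If $c>1$ then $g_0(c)\neq0$, so the MLDE has order exactly $l+1$.
\item $V/C_2(V)$ is a finitely generated $\C[\omega]$--module. Hence $V$ is strongly finitely generated, and all conclusions (i)--(iv) of Theorem~\ref{thm:main} hold.
\item If $c\neq1$, or if $g_0(c)\neq0$, then $V$ is $C_2$--cofinite.
\end{enumerate}
\end{theorem}
\pf (i) Suppose $g_0=0$. By Proposition~\ref{prop:bounded}, $V$ is the sum of $V_\omega$ and finitely many Verma modules. So $\eta Z_V$ is a nonzero finite linear combination of powers of $q$. Hence
\[
Z_V(-1/\tau)=\eta(\tau)^{-1}\,\tau^{-1/2}\,\Psi(1/\tau)
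\]
for an entire function $\Psi\neq0$. All translates of this function by $24n$, $n\in\Z$, solve the MLDE. After multiplication by $\eta$, continuation around $\tau=-24n$ changes the sign of the $n$th translate and fixes the others. So the translates are linearly independent, which contradicts $\cL\neq0$.

(ii) and (iii). If $c<1$, then $V_\omega$ is a unitary minimal model and $V$ is a finite sum of simple $V_\omega$--modules. Each of these is $C_2$--cofinite \cite{ABD}, and hence so is $V$.

Let $c\ge1$. For (ii) it suffices, by induction on the weight, to show that
\[
X=\bigl(C_2(V)+L(-2)V\bigr)^\perp
\]
is finite dimensional. Let $v\in X$ be a unit vector of weight $h$. The space $C_2(V)$ contains $L(-1)V$, and also $(u_i)_{-m}V$ for $m>l$. So $v$ is primary and $(u_i)_mv=0$ for $m>l$. If $g_0=0$, then $h$ is bounded by Proposition~\ref{prop:bounded}. If $g_0\neq0$, then \eqref{eq:IJ} gives
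\[
0\le I(h)\le l^2J(h),
\]
and $h$ is bounded because $\deg I=l+1>\deg J$. This proves (ii), since lifts of generators of $V/C_2(V)$ strongly generate $V$.

Finally, $\lambda_{2l+2}$ is a multiple of $\sum_iu_i(-3)\overline u_i\in C_2(V)$, and its class in $V/C_2(V)$ is $g_0\,\omega^{l+1}$. So $\omega$ is nilpotent there when $g_0\neq0$, and (iii) follows from (i) and (ii).\tqed

The Casimir vectors are fixed by all automorphisms, and the form on $\cV$ is nondegenerate for $c>1$. Recall that $V$ is of class $\mathcal S^n$ if all its $\mathrm{Aut}(V)$--invariant vectors of weight at most $n$ lie in $V_\omega$ \cite{Mat}. Thus we have

\begin{corollary}
A simple unitary VOA with $c>1$, of lowest primary weight $l$ and of class $\mathcal S^{2l+2}$, is $C_2$--cofinite.
\end{corollary}

\begin{remark}\label{rem:open}
The singlet algebras show that $C_2$--cofiniteness can fail without unitarity. We have not decided the following:
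\begin{enumerate}[(a)]
\item whether a unitary Exceptional VOA with $c=1$ and $g_0(1)=0$ exists;
\item whether the radius $e^{-2\pi}$ in Theorem~\ref{thm:main}(iii) is attained by some nonunitary VOA with $l-s$ even;
\item whether, outside \eqref{eq:log}, the generators beyond $\Pi_l$ in Theorem~\ref{thm:main}(ii) are ever needed.
\end{enumerate}
\end{remark}

\section{Exceptional VOSAs}
Let $V$ be an Exceptional VOSA in the sense of \cite[Section~7]{TV}. Thus the lowest primary weight $l$ lies in $\half+\Z_{\ge0}$, $\Pi_l$ has odd parity, $\lambda_{2l+1}\in V_\omega$, and the form on $\cV_n$ is nondegenerate for $n\le2l+1$. We again normalize $\lambda_0=\vac$. Characters are now supertraces. By the twisted Zhu recursion \cite{MTZ}, \cite[Proposition~7.2]{TV}, they are annihilated by
\[
\cL=\cD(\lambda_{2l+1})+2\sum_{r=0}^{l-1/2}(l-r)F_{2l+1-2r}\,\cD(\lambda_{2r}).
\]
Here, for even $n\ge2$,
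\[
F_n(q)=(1-2^{1-n})\frac{\mathrm B_n}{n!}+\frac2{(n-1)!}\sum_{k\in\half+\Z_{\ge0}}\frac{k^{n-1}q^k}{1-q^k}
\]
is a modular form of weight $n$ for $\Gamma(2)$, with $F_n(0)\neq0$. In \cite[Proposition~7.4]{TV}, $c$ and the lowest weights are shown to be rational when $\cL$ has order $l+\half$. That hypothesis can be removed.

\begin{theorem}\label{thm:super}
For every Exceptional VOSA, $\cL$ is nonzero and regular singular at $q=0$. The central charge is rational. The lowest weights of the simple ordinary modules are rational and take at most $l+\half$ values, and $V$ is finitely generated.
\end{theorem}
\pf The vectors $\lambda_n\in\cH$, $n\le2l+1$, obey \eqref{eq:chain}. So the proof of Lemma~\ref{lem:chain} applies to $\lambda$ itself, and as before $d=2s$ is even. Apply $\cL$ to $q^{\mu^2/2}/\eta$ as in Proposition~\ref{prop:lead}. Every $\lambda_n$ with $n$ even and $0\le n\le2l+1$ occurs in $\cL$ with a nonzero coefficient. Hence $\cL$ has order $s$. Its leading coefficient is a nonzero constant if $s=l+\half$, and a nonzero multiple of $F_{2l+1-2s}$ otherwise. So $q=0$ is regular singular and the indicial polynomial has degree $s\le l+\half$.

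Parity is determined by weight, so the supertraces are nonzero series with integer coefficients and leading exponent $h-c/24$. The remaining claims follow from Lemma~\ref{lem:AM} and the proof of Theorem~\ref{thm:main}(i) and (ii).\tqed

\begin{thebibliography}{MMS}
\bibitem[ABD]{ABD} T.~Abe, G.~Buhl and C.~Dong, Rationality, regularity, and $C_2$-cofiniteness, Trans. Amer. Math. Soc. \textbf{356} (2004).
\bibitem[ALM]{ALM} D.~Adamovi\'c, X.~Lin and A.~Milas, ADE subalgebras of the triplet vertex algebra $\cW(p)$: A-series, arXiv:1212.5453.
\bibitem[AdM]{AdM} D.~Adamovi\'c and A.~Milas, On the triplet vertex algebra $\cW(p)$, Adv. Math. \textbf{217} (2008).
\bibitem[AM]{AM} G.~Anderson and G.~Moore, Rationality in conformal field theory, Commun. Math. Phys. \textbf{117} (1988).
\bibitem[AK]{AK} T.~Arakawa and K.~Kawasetsu, Quasi-lisse vertex algebras and modular linear differential equations, arXiv:1610.05865.
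\bibitem[DDF]{DDF} E.~Del Giudice, P.~Di Vecchia and S.~Fubini, General properties of the dual resonance model, Ann. Phys. \textbf{70} (1972).
\bibitem[DG]{DG} C.~Dong and R.~Griess, Rank one lattice type vertex operator algebras and their automorphism groups, J. Algebra \textbf{208} (1998).
\bibitem[DLM]{DLM} C.~Dong, H.~Li and G.~Mason, Modular invariance of trace functions in orbifold theory, arXiv:q-alg/9703016.
\bibitem[DL]{DL} C.~Dong and X.~Lin, Unitary vertex operator algebras, J. Algebra \textbf{397} (2014).
\bibitem[DM]{DM} C.~Dong and G.~Mason, On quantum Galois theory, Duke Math. J. \textbf{86} (1997).
\bibitem[FF]{FF} B.~Feigin and D.~Fuchs, Representations of the Virasoro algebra, in \emph{Representation of Lie Groups and Related Topics}, Gordon and Breach, 1990.
\bibitem[Ho]{Ho} G.~H\"ohn, Conformal designs based on vertex operator algebras, arXiv:math/0701626.
\bibitem[IK]{IK} K.~Iohara and Y.~Koga, \emph{Representation Theory of the Virasoro Algebra}, Springer, 2011.
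\bibitem[KR]{KR} V.~Kac and A.~Raina, \emph{Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.
\bibitem[KL]{KL} M.~Karel and H.~Li, Certain generating subspaces for vertex operator algebras, J. Algebra \textbf{217} (1999).
\bibitem[K]{K} H.~Kausch, Extended conformal algebras generated by a multiplet of primary fields, Phys. Lett. B \textbf{259} (1991).
\bibitem[MMS]{MMS} H.~Maruoka, A.~Matsuo and H.~Shimakura, Classification of vertex operator algebras of class $\mathcal S^4$ with minimal conformal weight one, arXiv:1509.05529.
\bibitem[MT]{MT} G.~Mason and M.~Tuite, Torus chiral $n$-point functions for free boson and lattice vertex operator algebras, Commun. Math. Phys. \textbf{235} (2003).
\bibitem[MTZ]{MTZ} G.~Mason, M.~Tuite and A.~Zuevsky, Torus $n$-point functions for $\mathbb R$-graded vertex operator superalgebras and continuous fermion orbifolds, Commun. Math. Phys. \textbf{283} (2008).
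\bibitem[Mat]{Mat} A.~Matsuo, Norton's trace formulae for the Griess algebra of a vertex operator algebra with larger symmetry, Commun. Math. Phys. \textbf{224} (2001).
\bibitem[Miy]{Miy} M.~Miyamoto, Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness, Duke Math. J. \textbf{122} (2004).
\bibitem[RR]{RR} L.~Rastelli and B.~Rayhaun, Rationality in four dimensions, arXiv:2308.06312.
\bibitem[T]{T} M.~Tuite, Exceptional vertex operator algebras and the Virasoro algebra, arXiv:0811.4523.
\bibitem[TV]{TV} M.~Tuite and H.~D.~Van, On exceptional vertex operator (super) algebras, arXiv:1401.5229.
\bibitem[Z]{Z} Y.~Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. \textbf{9} (1996).
\end{thebibliography}

\end{document}
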